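\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Neig}{\mathcal{N}}
\newcommand{\Sy}{\mathtt{S}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\Pe}{\mathbf{P}_\epsilon}
\newcommand{\I}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

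\title[The sharp Weyl law on a scaled lattice]{A Short Proof of the Sharp
Weyl Law for Pseudodifferential Operators on a Scaled Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp Weyl law of Klein,
Rei{\ss} and Rosenberger for self-adjoint difference operators on
$\ell^2(\epsilon\Z^d)$. The variational principle reduces the problem to a
finite Hermitian matrix. An integration by parts under the trace then
controls the resolvent of this matrix down to a distance of order $\epsilon$
from the real axis. The time evolution is not used, and two terms of the
product formula are all that is needed from the symbolic calculus.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Weyl law compares the number of eigenvalues of a quantised Hamiltonian in
an energy interval with the volume of the corresponding region of phase
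space. It is called sharp when the remainder is smaller than the volume term
by a full power of the semiclassical parameter.

This paper concerns difference operators on $\ell^2=\ell^2(\epsilon\Z^d)$,
where the semiclassical parameter is the mesh $\epsilon$. The phase space is
$\R^d\times\T^d$ with $\T^d=\R^d/2\pi\Z^d$, and a function $b$ on it is
quantised by
\begin{equation}\label{eq:Op}
 \Op(b)u(x):=\frac1{(2\pi)^d}\sum_{y\in\epsilon\Z^d}\int_{\T^d}
 e^{i(y-x)\xi/\epsilon}\,b\Bigl(\frac{x+y}2,\xi\Bigr)u(y)\,d\xi
 \qquad(x\in\epsilon\Z^d).
\end{equation}
Klein, Rei{\ss} and Rosenberger \cite{KRR25} proved the sharp Weyl law for
these operators. Our purpose is to give a much simpler proof of their
theorem, in its full generality.

We first fix the class of symbols. A positive function $m$ on $\R^d$ is an
\emph{order function} if $m(x)\le C\jap{x-y}^\nu m(y)$ for some $C,\nu\ge0$,
where $\jap x=(1+|x|^2)^{1/2}$. (In \cite{KRR25}, $m$ may depend on $\xi$,
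but is then comparable to $m(x,0)$, so the classes are the same.) For smooth
$b$ put
\[
 |b|_{k,m}:=\max_{|\gamma|\le k}\ \sup_{x,\xi}
 \frac{|\partial_{x,\xi}^\gamma b(x,\xi)|}{m(x)},\qquad |b|_k:=|b|_{k,1}.
\]
A function $b$, possibly depending on $\epsilon\in(0,\epsilon_0]$, belongs to
$\Sy(m)$ if each $|b|_{k,m}$ is bounded uniformly in $\epsilon$. It is
\emph{$m$-elliptic} if in addition $|b|\ge m/C$ uniformly in $\epsilon$.

\begin{hyp}\label{hyp}
Let $m\ge1$ be an order function, $J\subset\R$ a bounded open interval and
$a\in\Sy(m)$ a real symbol such that
\begin{enumerate}
\item $a+i$ is $m$-elliptic;
\item for some $L_0>0$, the infimum of $a(x,\xi;\epsilon)$ over $|x|>L_0$,
 $\xi\in\T^d$ and $\epsilon\in(0,\epsilon_0]$ exceeds $\sup J$;
\item $(a-a_0)/\epsilon\in\Sy(m)$ for some $a_0\in\Sy(m)$ independent of
 $\epsilon$.
\end{enumerate}
\end{hyp}

This is Hypothesis 1.1 of \cite{KRR25}, except that a complete asymptotic
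expansion of $a$ is assumed there in place of (3). For small $\epsilon$ the
operator $\Op(a)$ is essentially self-adjoint on the finitely supported
sequences. Its closure $\Pe$, which has the domain $\Op(a+i)^{-1}\ell^2$, is
the operator studied in \cite{KRR25}; see Proposition \ref{prop:sa}.

\begin{theo}[{\cite[Theorem 1.2]{KRR25}}]\label{theo:main}
Assume Hypothesis \ref{hyp}. Let $\alpha<\beta$ be non-critical values of
$a_0$ with $[\alpha,\beta]\subset J$. Then the number
$\Neig([\alpha,\beta];\epsilon)$ of eigenvalues of $\Pe$ in $[\alpha,\beta]$,
counted with multiplicity, satisfies
\[
 \Neig([\alpha,\beta];\epsilon)=\frac1{(2\pi\epsilon)^d}
 \Bigl(\vol\bigl(a_0^{-1}([\alpha,\beta])\bigr)+\O(\epsilon)\Bigr)
 \qquad(\epsilon\downarrow0),
\]
where $\vol$ is the measure $dx\,d\xi$ on $\R^d\times\T^d$.
\end{theo}

The idea of the proof is as follows. It suffices to count the negative
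eigenvalues of a finite matrix $T$ whose symbol $p$ has $0$ as a non-critical
value. For this we compare the normalised trace of $(T-i\eta)^{-1}$ with
$\int(p-i\eta)^{-1}$, for $\eta$ as small as a multiple of $\epsilon$. The
obvious estimate of the difference loses many powers of $\eta$. In the
integral, powers of $(p-i\eta)^{-1}$ can be removed by integrating by parts
along a vector field transversal to $\{p=0\}$. We do the same under the
trace, with a commutator in place of the vector field. The errors are bounded
by the imaginary part of the very trace that we are estimating, and they can
be absorbed as soon as $\eta/\epsilon$ exceeds a large constant.

We now place this argument in the literature. The sharp remainder is due to
H\"ormander \cite{Hor68} at high energy, and to Chazarain \cite{Cha80} and
Helffer and Robert \cite{HR81} in the semiclassical limit. These works
approximate the unitary group by a Fourier integral operator. The proof in
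\cite{KRR25} carries that method over to the lattice. It needs a
pseudodifferential functional calculus, periodic solutions of the
Hamilton--Jacobi and transport equations, Poisson summation, stationary phase
and a Fourier Tauberian argument. None of these occurs below.

Fourier integral operators have been avoided before. Ivrii \cite{Ivr98}
combines successive approximations for very short times with propagation
estimates. Another approximation of the group underlies the work of Zielinski
and Mikkelsen on rough coefficients, see \cite{Mik22} and its references.
Closest to our proof is the stationary method of Dimassi and Sj\"ostrand
\cite{DS96}, \cite[Chapter 12]{DS99}, developed further by Assal, Dimassi and
Fujii\'e \cite{ADF19}. It also works with the resolvent, and it exploits the
invariance of the trace under translations in phase space. There the
translations are made complex by almost analytic extension, and the sharp
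G{\aa}rding inequality, the functional calculus and a Tauberian theorem
complete the argument. We use only the infinitesimal form of this invariance,
namely that a commutator has trace zero. Those methods give complete
expansions of smoothed traces, which we do not obtain.

Several other ideas are borrowed. The passage from the resolvent to the
counting function is Pleijel's \cite{Ple63}. For its classical use with
resolvent expansions see Agmon and Kannai \cite{AK67}, and for a resolvent
approach to the sharp remainder at high energy see M\'etivier \cite{Met83}.
Approaching the real axis by a differential inequality derived from a
commutator is in the spirit of Mourre \cite{Mou81}. Bounding the errors in a
Stieltjes transform by its own imaginary part is familiar from random matrix
theory \cite{ESY09}. The reduction to a matrix is a variant of the
Birman--Schwinger principle. The step that we have not met elsewhere is the
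derivation of the sharp remainder from Lemma \ref{lem:ibp} by the iteration
in Subsection \ref{sec:boot}.

Section \ref{sec:red} defines $\Pe$ and reduces the problem to the matrix
$T$. Section \ref{sec:trace}, the core of the paper, estimates the resolvent
of $T$. Section \ref{sec:proof} deduces Theorem \ref{theo:main}. Appendix
\ref{app} proves the product formula. No result of \cite{KRR25} or of the
other works cited is used in the proofs.

\section{Invertibility and reduction to a finite matrix}\label{sec:red}

From now on we assume Hypothesis \ref{hyp} and take $\epsilon$ small.
Constants may change from line to line and never depend on $\epsilon$. For an
order function $\mu$, let $\ell^2_\mu$ be the space of sequences with finite
norm $\norm{\mu u}_{\ell^2}$. The Poisson bracket is
$\{b,c\}=\partial_\xi b\cdot\partial_xc-\partial_xb\cdot\partial_\xi c$.

\subsection{Invertibility}

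\begin{Lem}\label{lem:inv}
Let $\mu,m_1$ be order functions and let $b\in\Sy(m_1)$ be $m_1$-elliptic.
Then $\Op(b):\ell^2_{\mu m_1}\to\ell^2_\mu$ is bijective for small
$\epsilon$.
\end{Lem}

\begin{proof}
We have $1/b\in\Sy(1/m_1)$. By Proposition \ref{prop:calc},
$\Op(b)\Op(1/b)=1+\O(\epsilon)$ on $\ell^2_\mu$ and
$\Op(1/b)\Op(b)=1+\O(\epsilon)$ on $\ell^2_{\mu m_1}$. Both products are
therefore invertible.
\end{proof}

\begin{prop}\label{prop:sa}
For small $\epsilon$, the operator $\Pe=\Op(a)$ with domain
$\ell^2_m=\Op(a+i)^{-1}\ell^2$ is self-adjoint in $\ell^2$, and the finitely
supported sequences form a core.
\end{prop}

\begin{proof}
The matrix of $\Op(a)$ is Hermitian, $\Op(a):\ell^2_m\to\ell^2$ is bounded,
and the finitely supported sequences are dense in $\ell^2_m\subset\ell^2$. So
$\Pe$ is symmetric and these sequences are dense for its graph norm. By Lemma
\ref{lem:inv}, $\Pe\pm i$ maps $\ell^2_m$ bijectively onto $\ell^2$.
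\end{proof}

\subsection{Reduction to a finite matrix}

Choose $\chi\in C_0^\infty(\R^d;[0,1])$ with $\chi(x)=1$ for $|x|\le L_0+1$,
and $L$ with $\supp\chi\subset[-L,L]^d$. Let $\A$ be the algebra of smooth
functions $q$ on $\R^d\times\T^d$ that equal a constant $q_\infty$ for
$x\notin[-L,L]^d$. It is closed under Poisson brackets and under division by
elements without zeros. Put
\[
 \Lambda:=\epsilon\Z^d\cap[-L-1,L+1]^d,\qquad
 \Omega:=\bigl(\Lambda+[0,\epsilon)^d\bigr)\times\T^d .
\]
The set $\Omega$ contains $[-L,L]^d\times\T^d$ and lies in a fixed compact
set. For $q\in\A$ let $Q(q)$ be the $\Lambda\times\Lambda$ block of the
matrix $\Op(q)$. Then $Q(1)=1$, and $Q(q)$ is Hermitian for real $q$. On
$\Lambda\times\Lambda$ matrices we use the normalised trace
$\tau:=(2\pi\epsilon)^d\tr$, so that $\tau(1)=\vol\Omega\le C$.

\begin{Lem}\label{lem:Q}
There are an integer $n\ge1$ and a constant $C$ such that all $q,r\in\A$
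satisfy $\norm{Q(q)}\le C|q|_n$ and
\begin{align}
 \norm{\Op(q)-Q(q)\oplus q_\infty}&\le C\epsilon^2|q|_n,\label{eq:block}\\
 \norm{Q(q)Q(r)-Q(qr)}&\le C\epsilon|q|_n|r|_n,\label{eq:prod}\\
 \norm{[Q(q),Q(r)]-i\epsilon Q(\{q,r\})}&\le C\epsilon^2|q|_n|r|_n,
 \label{eq:comm}\\
 \Bigl|\tau(Q(q))-\int_\Omega q\Bigr|&\le C\epsilon\sup|\nabla_xq|.
 \label{eq:riem}
\end{align}
The direct sum refers to
$\ell^2=\ell^2(\Lambda)\oplus\ell^2(\epsilon\Z^d\setminus\Lambda)$.
\end{Lem}

\begin{proof}
The bound on $Q(q)$ follows from \eqref{eq:A0}. The matrix in
\eqref{eq:block} vanishes on $\Lambda\times\Lambda$ and agrees elsewhere with
$\Op(q-q_\infty)$. If its entry at $(x,x+\epsilon k)$ is non-zero, then one
of these two points is outside $\Lambda$ while their midpoint is in
$[-L,L]^d$. This forces $\epsilon|k|\ge2$. We may therefore insert a factor
$\epsilon^2|k|^2$ in the bound \eqref{eq:decay} for the entries, and
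\eqref{eq:schur} gives \eqref{eq:block}.

It follows that $Q(q)Q(r)$ differs from the $\Lambda\times\Lambda$ block of
$\Op(q)\Op(r)$ by $\O(\epsilon^2|q|_n|r|_n)$. So \eqref{eq:A1} and
\eqref{eq:A2} imply \eqref{eq:prod} and \eqref{eq:comm}. Finally,
$\tau(Q(q))=\epsilon^d\sum_{x\in\Lambda}\int_{\T^d}q(x,\xi)\,d\xi$ is a
Riemann sum for $\int_\Omega q$, which gives \eqref{eq:riem}.
\end{proof}

Fix $\lambda\in\{\alpha,\beta\}$ and define
\begin{equation}\label{eq:p}
 f:=\chi+(1-\chi)(a_0-\lambda),\qquad p:=\frac{a_0-\lambda}f,\qquad T:=Q(p).
\end{equation}
Letting $\epsilon\downarrow0$ in Hypothesis \ref{hyp}, we see that $a_0$ is
real, that $|a_0+i|\ge m/C$, and that $a_0-\lambda\ge\sup J-\lambda>0$ for
$|x|>L_0$. Hence $f\in\Sy(m)$ is positive and $m$-elliptic. The function $p$
is real, independent of $\epsilon$, and belongs to $\A$ with $p_\infty=1$. It
equals $a_0-\lambda$ for $|x|\le L_0+1$ and is positive for $|x|>L_0$. Thus
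\begin{equation}\label{eq:pprop}
 \{p<0\}=\{a_0<\lambda\}\subset\Omega,\qquad
 \nabla p\ne0\ \text{ and }\ |x|\le L_0\ \text{ on }\{p=0\}.
\end{equation}

For a self-adjoint operator $H$, let $\Neig_H(s)$ be the rank of the spectral
projection $\I_{(-\infty,s)}(H)$. The variational principle says that
$\Neig_H(s)$ is the supremum of the dimensions of those subspaces of the
domain on which the form $\skp u{(H-s)u}$ is negative definite. (The
projection is injective on any such subspace, and the range of
$\I_{[-k,s)}(H)$ is such a subspace for every $k$.)

\begin{prop}\label{prop:red}
There is a constant $C_1$ such that, for small $\epsilon$,
\[
 \Neig_T(-C_1\epsilon)\le\Neig_{\Pe}(\lambda)\le
 \Neig_{\Pe}(\lambda+\epsilon)\le\Neig_T(C_1\epsilon).
\]
\end{prop}

\begin{proof}
The symbol $f^{-1/2}\in\Sy(m^{-1/2})$ is real and $m^{-1/2}$-elliptic. So
$G:=\Op(f^{-1/2})$ is bounded and symmetric on $\ell^2$, and by Lemma
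\ref{lem:inv} it maps $\ell^2_{m^{1/2}}$ bijectively onto the domain
$\ell^2_m$ of $\Pe$. Let $s\in\{\lambda,\lambda+\epsilon\}$. Applying
\eqref{eq:A1} twice, then Hypothesis \ref{hyp}(3), then \eqref{eq:block}, we
obtain in the operator norm of $\ell^2$
\[
 G\,\Op(a-s)\,G=\Op\Bigl(\frac{a-s}f\Bigr)+\O(\epsilon)
 =\Op(p)+\O(\epsilon)=T\oplus1+\O(\epsilon).
\]
Hence, for some $C_1$,
\[
 \bigl|\skp{Gu}{(\Pe-s)Gu}-\skp u{(T\oplus1)u}\bigr|\le C_1\epsilon\norm u^2
 \qquad(u\in\ell^2_{m^{1/2}}).
\]
If $\Pe-s$ is negative definite on $GW$, then $T\oplus1-C_1\epsilon$ is
negative definite on $W$. For $C_1\epsilon<1$ this gives
$\dim W\le\Neig_T(C_1\epsilon)$. Conversely, let $W$ be spanned by the
eigenvectors of $T$ with eigenvalues below $-C_1\epsilon$. They are finitely
supported, so $W\subset\ell^2_{m^{1/2}}$, and $\Pe-s$ is negative definite on
$GW$.
\end{proof}

\section{Trace estimates}\label{sec:trace}

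In this section we compare the resolvent of $T$ with its classical
counterpart, using only \eqref{eq:prod}--\eqref{eq:riem}, the bound on $Q(q)$
and \eqref{eq:pprop}. For $\eta>0$ and $q\in\A$ put $R:=(T-i\eta)^{-1}$ and
\[
 D_\eta(q):=\tau\bigl(Q(q)R\bigr)-\int_\Omega\frac q{p-i\eta},\qquad
 \rho(\eta):=\Im\tau(R)=\eta\,\tau(R^*R).
\]
Constants do not depend on $\eta$ or $q$. The classical counterpart of $\rho$
is bounded. Indeed, \eqref{eq:pprop} and the implicit function theorem give
$\vol(\Omega\cap\{|p|\le t\})\le Ct$ for all $t>0$, whence
\begin{equation}\label{eq:class}
 \int_\Omega\frac\eta{p^2+\eta^2}
 \le C\int_0^\infty\frac{2t^2\eta}{(t^2+\eta^2)^2}\,dt\le C .
\end{equation}
Our aim is the following result.

\begin{theo}\label{theo:res}
There are constants $M\ge1$ and $C$ such that, for small $\epsilon$,
\[
 \rho(\eta)\le C\quad\text{and}\quad
 |D_\eta(1)|\le C\bigl(\epsilon\eta^{-1/2}+\epsilon^2\eta^{-2}\bigr)
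 \qquad(M\epsilon\le\eta\le1).
\]
\end{theo}

\subsection{A rough estimate}

\begin{Lem}\label{lem:rough}
We have $|D_\eta(q)|\le C\epsilon\eta^{-n-2}|q|_n$ for $0<\eta\le1$ and
$q\in\A$, and $|D_\eta(1)|\le C\epsilon\eta^{-2}$ for $\eta\ge1$.
\end{Lem}

\begin{proof}
Let $r:=q/(p-i\eta)\in\A$. Then $Q(q)R-Q(r)=\bigl(Q(rp)-Q(r)T\bigr)R$. By
\eqref{eq:prod}, \eqref{eq:riem} and $\norm R\le\eta^{-1}$,
\[
 |D_\eta(q)|\le C\epsilon\bigl(\eta^{-1}|r|_n+\sup|\nabla_xr|\bigr).
\]
If $\eta\le1$, then $|r|_n\le C\eta^{-n-1}|q|_n$. If $\eta\ge1$ and $q=1$,
then $|r|_n\le C\eta^{-1}$ and $|\nabla_xr|\le C\eta^{-2}$.
\end{proof}

\subsection{Integration by parts under the trace}

Let $0<\eta\le1$. We have $\partial_\eta D_\eta(q)=iD'_\eta(q)$, where
\[
 D'_\eta(q):=\tau\bigl(Q(q)R^2\bigr)-\int_\Omega\frac q{(p-i\eta)^2}.
\]
We shall express $D'_\eta$ through $D_\eta$, up to errors of the size
\[
 e(\eta):=\Bigl(\frac\epsilon\eta+\frac{\epsilon^2}{\eta^3}\Bigr)\rho(\eta).
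\]
For any matrices $E,F,X$, the Cauchy--Schwarz inequality gives
$|\tau(EXFX)|\le\norm E\norm F\tau(X^*X)$. Taking $X=R$ and $X=R^2$ we get
\begin{equation}\label{eq:CS}
 |\tau(ERFR)|\le\norm E\norm F\frac{\rho(\eta)}\eta,\qquad
 |\tau(ER^2FR^2)|\le\norm E\norm F\frac{\rho(\eta)}{\eta^3}.
\end{equation}
The choices $F=T-i\eta$ and $F=1$ in the first bound yield
\begin{equation}\label{eq:CS2}
 |\tau(ER)|+|\tau(ER^2)|\le C\norm E\frac{\rho(\eta)}\eta .
\end{equation}

\begin{Lem}\label{lem:ibp}
Fix $g\in\A$. Then, for all $v\in\A$ and $0<\eta\le1$,
\[
 \bigl|D'_\eta(v\{g,p\})-D_\eta(\{g,v\})\bigr|\le C\,e(\eta)\,|v|_n .
\]
\end{Lem}

\begin{proof}
The vector field $\{g,\cdot\}$ is divergence free and vanishes outside
$[-L,L]^d\times\T^d\subset\Omega$. So $\{g,v/(p-i\eta)\}$ has integral zero
over $\Omega$, that is,
\[
 \int_\Omega\frac{v\{g,p\}}{(p-i\eta)^2}=\int_\Omega\frac{\{g,v\}}{p-i\eta}.
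\]
It remains to compare the traces. Let $|v|_n\le1$ and put $\Gamma:=Q(g)$,
$V:=Q(v)$ and $B:=Q(\{g,p\})$. Every matrix $X$ satisfies $[X,R]=-R[X,T]R$.
Therefore
\[
 0=\tau([\Gamma,VR])=\tau([\Gamma,V]R)-\tau(VR[\Gamma,T]R).
\]
Divide by $i\epsilon$ and apply \eqref{eq:comm} to both commutators. By
\eqref{eq:CS} and \eqref{eq:CS2},
\begin{equation}\label{eq:ibp1}
 \tau(VRBR)=\tau\bigl(Q(\{g,v\})R\bigr)+\O(e(\eta)).
\end{equation}
To bring the two resolvents on the left together, expand the product
$[V,R][B,R]$ and use cyclicity of the trace:
\begin{equation}\label{eq:key}
 \begin{split}
 2\tau(VRBR)-\tau\bigl((VB+BV)R^2\bigr)&=\tau\bigl([V,R][B,R]\bigr)\\
 &=\tau\bigl([V,T]R^2[B,T]R^2\bigr).
 \end{split}
\end{equation}
By \eqref{eq:prod}, the three matrices $[V,T]$, $[B,T]$ and
$VB+BV-2Q(v\{g,p\})$ have norm $\O(\epsilon)$. So \eqref{eq:CS} and
\eqref{eq:CS2} turn \eqref{eq:key} into
\[
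 \tau(VRBR)=\tau\bigl(Q(v\{g,p\})R^2\bigr)+\O(e(\eta)).
\]
Comparison with \eqref{eq:ibp1} proves the lemma.
\end{proof}

The symmetric form of \eqref{eq:key} matters. It produces two commutators
with $T$, and so the error $\epsilon^2\eta^{-3}\rho$. Moving $B$ past one
resolvent would only give $\epsilon\eta^{-2}\rho$, which costs a logarithm in
the final result.

Since $0$ is a non-critical value of $p$, Lemma \ref{lem:ibp} gives
information on every test function. For $k\ge n$ put
\[
 \Delta_k(\eta):=\sup\bigl\{|D_\eta(q)|:\ q\in\A,\ |q|_k\le1\bigr\}.
\]

\begin{prop}\label{prop:ode}
For each $k\ge n$ there is a constant $C$ such that
\[
 |\partial_\eta D_\eta(q)|\le C\bigl(\Delta_k(\eta)+e(\eta)\bigr)|q|_{k+1}
 \qquad(q\in\A,\ 0<\eta\le1).
\]
\end{prop}

\begin{proof}
Let $g_1,\dots,g_{3d}\in\A$ be the functions $\chi x_l$, $\chi\cos\xi_l$ and
$\chi\sin\xi_l$ for $1\le l\le d$. For $|x|\le L_0+1$ we have
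$\sum_j\{g_j,p\}^2=|\nabla p|^2$. By \eqref{eq:pprop} and $p_\infty=1$, the
function
\[
 w:=p^2+\eta^2+\sum_j\{g_j,p\}^2\in\A
\]
is thus bounded below by a positive constant independent of $\eta$. Write
\[
 q=r\,(p-i\eta)+\sum_jv_j\{g_j,p\},\qquad
 r:=\frac{q\,(p+i\eta)}w,\quad v_j:=\frac{q\,\{g_j,p\}}w .
\]
Then $r,v_j\in\A$ and $|r|_{k+1}+|v_j|_{k+1}\le C|q|_{k+1}$. By
\eqref{eq:prod} and \eqref{eq:CS2},
\[
 D'_\eta\bigl(r(p-i\eta)\bigr)-D_\eta(r)
 =\tau\bigl((Q(rp)-Q(r)T)R^2\bigr)=\O\bigl(e(\eta)|r|_n\bigr).
\]
Treating the other terms by Lemma \ref{lem:ibp}, we arrive at
\[
 D'_\eta(q)=D_\eta\Bigl(r+\sum_j\{g_j,v_j\}\Bigr)
 +\O\bigl(e(\eta)|q|_{k+1}\bigr).
\]
The argument of $D_\eta$ has $|\cdot|_k$-norm at most $C|q|_{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:res}}\label{sec:boot}

Let $1\le M\le1/\epsilon$ and put
\[
 K:=1+\max_{M\epsilon\le\eta\le1}\rho(\eta).
\]
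This number is finite, but we do not yet know that it is bounded as
$\epsilon\downarrow0$. The constants below are independent of $M$ and $K$. We
claim that, for $n\le k\le2n+2$,
\begin{equation}\label{eq:ind}
 \Delta_k(\eta)\le CK\bigl(\epsilon\eta^{-s_k}+\epsilon^2\eta^{-2}\bigr)
 \qquad(M\epsilon\le\eta\le1),\qquad s_k:=2n+\tfrac52-k .
\end{equation}
For $k=n$ this follows from Lemma \ref{lem:rough}. Suppose that it holds for
some $k\le2n+1$, so that $s_k\ge\frac32$, and let $|q|_{k+1}\le1$. Then
Proposition \ref{prop:ode} gives
\[
 |\partial_\eta D_\eta(q)|\le
 CK\bigl(\epsilon\eta^{-s_k}+\epsilon^2\eta^{-3}\bigr)
 \qquad(M\epsilon\le\eta\le1).
\]
Also $|D_1(q)|\le C\epsilon$ by Lemma \ref{lem:rough}. Integrating from
$\eta$ to $1$ proves \eqref{eq:ind} for $k+1$.

The case $k=2n+2$, applied to $q=1$, gives a constant $C_2$ with
\begin{equation}\label{eq:last}
 |D_\eta(1)|\le C_2K\bigl(\epsilon\eta^{-1/2}+\epsilon^2\eta^{-2}\bigr)
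 \le C_2K\bigl(\epsilon^{1/2}+M^{-2}\bigr)\qquad(M\epsilon\le\eta\le1).
\end{equation}
On the other hand, $\rho(\eta)\le C+|D_\eta(1)|$ by \eqref{eq:class}. Hence
\[
 K\le C+C_2K\bigl(\epsilon^{1/2}+M^{-2}\bigr).
\]
Fix $M$ with $C_2M^{-2}\le\frac14$, and take $\epsilon$ so small that
$M\epsilon\le1$ and $C_2\epsilon^{1/2}\le\frac14$. Then $K\le2C$, and
\eqref{eq:last} completes the proof. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We first count the eigenvalues of $T$, by a version of Pleijel's argument
\cite{Ple63}, and then return to $\Pe$.

\begin{prop}\label{prop:count}
With $C_1$ as in Proposition \ref{prop:red},
\[
 (2\pi\epsilon)^d\Neig_T(s)=\vol\{p<0\}+\O(\epsilon)
 \qquad\text{uniformly for }|s|\le C_1\epsilon .
\]
\end{prop}

\begin{proof}
Put $\delta:=\max(M,C_1)\,\epsilon$, with $M$ from Theorem \ref{theo:res}.
For $t\in\R$ define
\begin{equation}\label{eq:Phi}
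 \Phi(t):=\frac12-\frac\delta\pi\Re\frac1{t-i\delta}
 -\frac1\pi\int_\delta^\infty\Re\frac1{t-i\eta}\,d\eta .
\end{equation}
In terms of $u=t/\delta$,
\[
 \Phi(t)=\frac12-\frac1\pi\Bigl(\frac u{1+u^2}+\arctan u\Bigr)
 =\frac2\pi\int_u^\infty\frac{dv}{(1+v^2)^2}.
\]
Thus $0\le\Phi\le1$ and $|\I_{(-\infty,0)}(t)-\Phi(t)|\le(1+u^2)^{-1}$.
Distinguishing the cases $|t|\le\delta$ and $|t|>\delta$, we find
\[
 \bigl|\I_{(-\infty,s)}(t)-\Phi(t)\bigr|\le\frac{2\delta^2}{t^2+\delta^2}
 \qquad(t\in\R,\ |s|\le\delta).
\]
Sum this over the eigenvalues $t$ of $T$. Also integrate it over $\Omega$,
with $t=p$ and $s=0$. Theorem \ref{theo:res} and \eqref{eq:class} then give
\begin{align*}
 \bigl|(2\pi\epsilon)^d\Neig_T(s)-\tau(\Phi(T))\bigr|
 &\le2\delta\rho(\delta)\le C\epsilon,\\
 \Bigl|\vol\{p<0\}-\int_\Omega\Phi(p)\Bigr|
 &\le2\delta\int_\Omega\frac\delta{p^2+\delta^2}\le C\epsilon .
\end{align*}
Next, \eqref{eq:Phi}, Fubini's theorem and $\tau(1)=\vol\Omega$ show that
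\[
 \tau(\Phi(T))-\int_\Omega\Phi(p)
 =-\frac\delta\pi\Re D_\delta(1)-\frac1\pi\int_\delta^\infty\Re D_\eta(1)\,d\eta .
\]
By Theorem \ref{theo:res} and Lemma \ref{lem:rough}, the modulus of the right
hand side is at most
\[
 C\delta+C\int_\delta^1\bigl(\epsilon\eta^{-1/2}+\epsilon^2\eta^{-2}\bigr)d\eta
 +C\int_1^\infty\epsilon\eta^{-2}\,d\eta\le C\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Propositions \ref{prop:red} and \ref{prop:count}, together with
\eqref{eq:pprop}, give
\[
 (2\pi\epsilon)^d\Neig_{\Pe}(s)=\vol\{a_0<\lambda\}+\O(\epsilon)
 \qquad\bigl(\lambda\in\{\alpha,\beta\},\ s\in\{\lambda,\lambda+\epsilon\}\bigr).
\]
In particular $\Neig_{\Pe}(\beta+\epsilon)$ is finite, so the spectrum of
$\Pe$ in $(-\infty,\beta]$ consists of finitely many eigenvalues of finite
multiplicity. Now
\[
 \Neig_{\Pe}(\beta)-\Neig_{\Pe}(\alpha)\le\Neig([\alpha,\beta];\epsilon)
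 \le\Neig_{\Pe}(\beta+\epsilon)-\Neig_{\Pe}(\alpha).
\]
Both bounds equal
$(2\pi\epsilon)^{-d}\bigl(\vol\{\alpha\le a_0<\beta\}+\O(\epsilon)\bigr)$, and
the non-critical level set $\{a_0=\beta\}$ has measure zero.
\end{proof}

\appendix

\section{Symbolic calculus on the lattice}\label{app}

A full calculus for the operators \eqref{eq:Op} is developed in
\cite{KR09,KR18}. The small part needed here follows directly from Taylor's
formula. Note that products and real powers of order functions are order
functions. We write $\norm\cdot_{\mu'\to\mu}$ for the norm of an operator
from $\ell^2_{\mu'}$ to $\ell^2_\mu$.

\begin{prop}\label{prop:calc}
Let $\mu,m_1,m_2$ be order functions. There are $n$ and $C$ such that, for
all $\epsilon\in(0,1]$, $b\in\Sy(m_1)$ and $c\in\Sy(m_2)$,
\begin{align}
 \norm{\Op(b)}_{\mu m_1\to\mu}&\le C|b|_{n,m_1},\label{eq:A0}\\
 \norm{\Op(b)\Op(c)-\Op(bc)}_{\mu m_1m_2\to\mu}
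 &\le C\epsilon|b|_{n,m_1}|c|_{n,m_2},\label{eq:A1}\\
 \norm{\Op(b)\Op(c)-\Op\bigl(bc+\tfrac{i\epsilon}2\{b,c\}\bigr)}_{\mu m_1m_2\to\mu}
 &\le C\epsilon^2|b|_{n,m_1}|c|_{n,m_2}.\label{eq:A2}
\end{align}
\end{prop}

\begin{proof}
For $k\in\Z^d$ let $b_k(x):=(2\pi)^{-d}\int_{\T^d}e^{ik\xi}b(x,\xi)\,d\xi$.
The entry of $\Op(b)$ at $(x,x+\epsilon k)$ is $b_k(x+\epsilon k/2)$.
Integration by parts gives $k\,b_k=i(\partial_\xi b)_k$ and, for every $N$,
\begin{equation}\label{eq:decay}
 |\partial_x^\gamma b_k(x)|\le C_N|b|_{N+2,m_1}\,m_1(x)\jap k^{-N}
 \qquad(|\gamma|\le2).
\end{equation}
If $N_0$ is large enough, depending on $d$, $\mu$ and $m_1$, then every
matrix $E$ satisfies
\begin{equation}\label{eq:schur}
 \norm E_{\mu m_1\to\mu}\le
 C\sup_{x,k}\frac{\jap k^{N_0}|E(x,x+\epsilon k)|}{m_1(x)}.
\end{equation}
Indeed, if the supremum is $1$, then
\[
 \mu(x)\sum_k|E(x,x+\epsilon k)u(x+\epsilon k)|
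 \le C\sum_k\jap k^{-d-1}\bigl|(\mu m_1u)(x+\epsilon k)\bigr|,
\]
and the triangle inequality in $\ell^2$ applies. Since
$m_1(x+\epsilon k/2)\le C\jap k^\nu m_1(x)$, this proves \eqref{eq:A0}. It
also shows that all matrix products below converge absolutely.

Put $y:=x+\epsilon j/2$. The entry of $\Op(b)\Op(c)$ at $(x,x+\epsilon j)$ is
\[
 \sum_{k+l=j}F_{kl}(\epsilon),\qquad
 F_{kl}(t):=b_k(y-tl/2)\,c_l(y+tk/2).
\]
By the convolution formula for Fourier coefficients,
$\sum_{k+l=j}F_{kl}(0)=(bc)_j(y)$ and
\[
 \sum_{k+l=j}F_{kl}'(0)
 =\frac12\sum_{k+l=j}\bigl(k\,b_k\cdot\nabla c_l-\nabla b_k\cdot l\,c_l\bigr)(y)
 =\frac i2\{b,c\}_j(y).
\]
For any $N$, provided that $n$ is large enough, \eqref{eq:decay} and the
definition of an order function give
\[
 |F_{kl}''(t)|\le C|b|_{n,m_1}|c|_{n,m_2}\,(m_1m_2)(x)\,\jap k^{-N}\jap l^{-N}
 \qquad(0\le t\le1).
\]
As $\jap j\le2\jap k\jap l$, we have
$\sum_{k+l=j}\jap k^{-N}\jap l^{-N}\le C\jap j^{d+1-N}$ for $N>d+1$. Taylor's
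formula and \eqref{eq:schur}, with $m_1m_2$ in place of $m_1$, now yield
\eqref{eq:A2}. After increasing $n$, \eqref{eq:A1} follows from \eqref{eq:A2}
and \eqref{eq:A0}.
\end{proof}

\end{document}
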